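\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\begin{document}
\title{Inflation symmetries and Lind numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Delone set is \emph{of finite type} if its difference set is locally finite.
Lagarias proved in 1999 that if such a set is mapped into itself by a dilation
of ratio $\eta>1$, then $\eta$ is a Perron number or a Lind number. We determine,
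in every dimension, all similarities that map some Delone set of finite type into
itself. In particular, every Lind number occurs, while a complex analogue of a
Lind number occurs in the plane if and only if its argument is a rational
multiple of $\pi$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A set $X\subset\RR^d$ is a \emph{Delone set of finite type} if it meets every
ball of some fixed radius, and if every bounded set contains only finitely many
points of
\begin{equation*}
X-X=\set{x-y\ :\ x,y\in X}.
\end{equation*}
The second property, also called finite local complexity, implies that $X$ is
uniformly discrete. These sets were proposed by Lagarias \cite{Lag1999} as a
general geometric model of quasicrystals.

Let $A$ be an \emph{expanding similarity} of $\RR^d$, i.e., an orthogonal map
multiplied by a ratio $\eta>1$. We call $A$ \emph{admissible} if it is an
inflation symmetry of some Delone set of finite type:
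\begin{equation*}
AX\subset X.
\end{equation*}
Our subject is the problem of characterizing these maps by their eigenvalues.

We recall that a real algebraic integer $\eta>1$ is a \emph{Perron number} if its
other conjugates have modulus $<\eta$. It is a \emph{Lind number} if they have
modulus $\le\eta$, with equality for at least one of them. A nonreal algebraic
integer $\lambda$ with $\abs{\lambda}>1$ is a \emph{complex Perron number} if its
conjugates other than $\lambda$ and $\bar\lambda$ have modulus $<\abs{\lambda}$.
The following results are classical; see Solomyak \cite{Sol2018} for a survey.

\begin{itemize}
\item[(a)] If we require that $X-X$ be uniformly discrete, then the dilations
$x\mapsto\eta x$ that occur are exactly those where $\eta$ is a Pisot or a Salem
number (Meyer \cite{Mey1995}).
\item[(b)] If the dilation $x\mapsto\eta x$ is admissible, then $\eta$ is a
Perron or a Lind number (Lagarias \cite[Theorem 4.1]{Lag1999}).
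\item[(c)] Every Perron number is the expansion of a self-similar tiling of the
line, by a theorem of Lind \cite{Lin1984}. The nonreal expansions of
\emph{repetitive} self-similar tilings of the plane are the complex Perron
numbers (Thurston \cite{Thu1989}, Kenyon \cite{Ken1996}).
\end{itemize}

Here repetitive means that each finite pattern reappears, up to translation, in
all sufficiently large balls. The necessity part of (c) was extended to
repetitive self-affine tilings of $\RR^d$ by Kenyon--Solomyak \cite{KenSol2010}
and Kwapisz \cite{Kwa2016}; for related work on point sets see Lagarias--Wang
\cite{LagWan2003}.

These results leave undecided the boundary case, where an eigenvalue has further
conjugates of the same modulus: such conjugates are allowed in (b), and they are
ruled out in (c) by means of repetitivity. We settle this case for all
similarities. The answer depends on the angles of rotation.

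Let $m(\mu)$ denote the multiplicity of $\mu\in\CC$ as an eigenvalue of $A$, with
$m(\mu)=0$ if $\mu$ is not an eigenvalue. We say that $\mu\ne0$ has
\emph{rational angle} if $\mu/\abs{\mu}$ is a root of unity, and
\emph{irrational angle} otherwise.

\begin{theorem}\label{t11}
An expanding similarity $A$ of $\RR^d$ with ratio $\eta$ is admissible if and
only if each eigenvalue $\lambda$ of $A$ satisfies the following two conditions:
\begin{itemize}
\item[(i)] $\lambda$ is an algebraic integer, and its conjugates have modulus
$\le\eta$;
\item[(ii)] if $\lambda$ has irrational angle, then $m(\mu)=m(\lambda)$ for every
conjugate $\mu$ of $\lambda$ with $\abs{\mu}=\eta$.
\end{itemize}
\end{theorem}

If $\lambda$ has rational angle, then $\lambda^j=\eta^j$ for some $j\ge1$, and (i)
says that $\eta$ is a Perron or a Lind number. Hence we have the following two
special cases.

\begin{corollary}\label{c12}\mbox{}
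\begin{itemize}
\item[(i)] In every dimension, the dilation of ratio $\eta>1$ is admissible if
and only if $\eta$ is a Perron or a Lind number.
\item[(ii)] Let $\lambda$ be nonreal and $\abs{\lambda}>1$. The map
$z\mapsto\lambda z$ of $\CC$ is admissible if and only if $\lambda$ is a complex
Perron number, or the product of a root of unity and a Perron or Lind number.
\end{itemize}
\end{corollary}

Part (i) is the converse of Lagarias's theorem. It is the easy part of our
result, being a short deduction from Lind's theorem (see Lemma \ref{l42}). Part
(ii) shows that the obvious complex analogue of this converse is false.

\begin{examples}\label{e13}\mbox{}
\begin{itemize}
\item[(i)] The four roots of the irreducible polynomial $x^4-2x^2+2$ have the
same modulus. The root $\sqrt{1+i}=2^{1/4}e^{\pi i/8}$ has rational angle, so it
is admissible.
\item[(ii)] The four roots of the irreducible polynomial $x^4-4x^2+5$ also have
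the same modulus. However, the root $\lambda=\sqrt{2+i}$ has irrational angle,
because $(\lambda/\bar\lambda)^2=(3+4i)/5$ is not an algebraic integer. Thus
$\lambda$ is not admissible, although $\lambda^2$ maps the lattice $\ZZ[i]$ into
itself. On the line, by contrast, the positive roots of admissible ratios are
again admissible.
\item[(iii)] For the same $\lambda$, the map $(z,w)\mapsto(\lambda z,-\lambda w)$
of $\CC^2$ is admissible, but $(z,w)\mapsto(\lambda z,\lambda w)$ is not.
\end{itemize}
\end{examples}

\begin{remark}\label{r14}
The control points of a self-similar tiling of finite local complexity (see
\cite{Thu1989,KenSol2010}) form a Delone set of finite type which the expansion
maps into itself. Their construction does not use repetitivity. Therefore
Corollary \ref{c12} (ii) removes the repetitivity assumption from Thurston's
necessary condition in (c) whenever the angle is irrational.
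\end{remark}

The sets that realize Lind numbers are necessarily far from being repetitive:

\begin{proposition}\label{p15}
Let $AX\subset X$ for a Delone set $X$ of finite type and an expanding similarity
$A$ with ratio $\eta$. Assume that some set of $d+1$ affinely independent points
has a translate in $X\cap B$ for every sufficiently large ball $B$. Then
$m(\mu)=m(\lambda)$ whenever $\lambda$ is an eigenvalue of $A$ and $\mu$ is a
conjugate of $\lambda$ with $\abs{\mu}=\eta$.
\end{proposition}

The proof of necessity begins with the method of Thurston \cite{Thu1989}, also
used in \cite{KenSol2010}: we lift $X$ to a lattice of higher rank, construct a
Lipschitz map from the lifting, and differentiate it. For repetitive tilings this
map is linear. In our situation it need not be. We show instead that its
derivative takes only finitely many values. This forces the components of
irrational angle to be holomorphic, and then Liouville's theorem takes the place
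of repetitivity.

The necessity part of Theorem \ref{t11} is proved in Section \ref{s2},
Proposition \ref{p15} in Section \ref{s3}, and the sufficiency part in Section
\ref{s4}. Expanding maps other than similarities are not treated here; we return
to them in Section \ref{s5}. Throughout, $B(x,r)$ denotes a closed ball.

\section{Proof of Theorem \ref{t11}: necessity}\label{s2}

We start with a theorem of Boyd \cite{Boy1994}:

\begin{lemma}\label{l21}
If an irreducible polynomial in $\ZZ[x]$ has exactly $k$ roots of maximal
modulus, and one of them is real and positive, then it is a polynomial in $x^k$.
\end{lemma}

We will use it in the following form.

\begin{lemma}\label{l22}
Let $\lambda$ be an algebraic integer, and let $\eta>1$ be the maximal modulus of
its conjugates. If one conjugate of modulus $\eta$ has rational angle, then all
conjugates of modulus $\eta$ have rational angle, and some power of $\eta$ is a
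Perron number.
\end{lemma}

\begin{proof}
By assumption, $\theta:=\eta^j$ is a conjugate of $\lambda^j$ for some $j\ge1$.
The conjugates of $\theta$ are the $j$th powers of those of $\lambda$, so they
have modulus $\le\theta$. By Lemma \ref{l21} those of modulus $\theta$ are the
solutions of $z^k=\theta^k$ for some $k\ge 1$. Hence $\theta^k$ is a Perron
number, and $\mu^{jk}=\eta^{jk}$ for every conjugate $\mu$ of $\lambda$ of
modulus $\eta$.
\end{proof}

For the rest of this section we fix a Delone set $X$ of finite type with
$AX\subset X$, and a number $R$ such that $X$ meets every ball of radius $R$. Let
$L$ be the additive group generated by $X$, and put $V:=L\otimes_{\ZZ}\RR$. We
write $\tilde x:=x\otimes1$ for $x\in L$, and we define two linear maps
\begin{equation*}
\Pi:V\to\RR^d,\quad \Pi\tilde x=x,
\qquad\text{and}\qquad
M:V\to V,\quad M\tilde x=\widetilde{Ax}.
\end{equation*}
Then $\Pi$ is onto and $\Pi M=A\Pi$.

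The next lemma is due to Lagarias \cite{Lag1999} in the case of dilations, and
his argument applies to similarities as well.

\begin{lemma}\label{l23}\mbox{}
\begin{itemize}
\item[(i)] $V$ has finite dimension, and for each norm on $V$ there is a constant
$C$ such that
\begin{equation}\label{21}
\norm{\tilde x-\tilde y}\le C\abs{x-y}\quad\text{for all}\quad x,y\in X.
\end{equation}
\item[(ii)] $M$ is diagonalizable over $\CC$, and its eigenvalues are algebraic
integers of modulus $\le\eta$.
\item[(iii)] The multiplicities $m_M(\mu)$ of the eigenvalues of $M$ satisfy
$m(\mu)\le m_M(\mu)$, and conjugate numbers have the same multiplicity $m_M$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x\ne y$ be two points of $X$. Divide the segment between them into
$\lceil\abs{x-y}/R\rceil$ equal parts, and replace each inner division point by a
point of $X$ at distance $\le R$. This writes $x-y$ as a sum of
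$\lceil\abs{x-y}/R\rceil$ elements of the finite set $(X-X)\cap B(0,3R)$. Thus
$L$ is finitely generated. Since $\abs{x-y}$ is bounded away from zero, we also
obtain \eqref{21}.
\medskip

(ii) and (iii) The group $L$ is free of finite rank, so the characteristic
polynomial of $M$ is monic with integer coefficients. It is divisible by that of
$A$ because $\Pi$ is onto. This proves (iii) and the integrality of the
eigenvalues.

Let $Q\in\ZZ[x]$ be the product of the distinct minimal polynomials of the
eigenvalues of $A$. Since $A$ is diagonalizable, we have $Q(A)=0$, and hence
$Q(M)\tilde x=\widetilde{Q(A)x}=0$ for all $x\in L$. The roots of $Q$ are simple,
so $M$ is diagonalizable.

Finally, \eqref{21} gives
$\norm{M^n\tilde x}\le\norm{\tilde x}+C\abs{A^nx-x}=O(\eta^n)$ for each $x\in X$.
These vectors $\tilde x$ span $V$, so the spectral radius of $M$ is at most
$\eta$.
\end{proof}

Let $W\subset V$ be the invariant subspace belonging to the eigenvalues of $M$ of
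modulus $\eta$, and let $P:V\to W$ be the projection commuting with $M$. Since
$M$ is diagonalizable, we may choose a Euclidean norm on $W$ such that
\begin{equation}\label{22}
\norm{Mw}=\eta\norm{w}\quad\text{for all}\quad w\in W.
\end{equation}

\begin{lemma}\label{l24}
There is a Lipschitz map $\varphi:\RR^d\to W$ such that
\begin{equation*}
\varphi\circ A=M\circ\varphi
\quad\text{and}\quad
\varphi(x)=P\tilde x\quad\text{for all}\quad x\in X.
\end{equation*}
Furthermore, $\varphi(0)=0$ and the values of $\varphi$ span $W$.
\end{lemma}

\begin{proof}
The sets $A^{-n}X$, $n=0,1,\ldots,$ increase, and their union is dense in
$\RR^d$. For $x\in X$ we set $\varphi(A^{-n}x):=M^{-n}P\tilde x$. These
definitions are consistent because $P\widetilde{Ax}=MP\tilde x$. By \eqref{21}
and \eqref{22}, $\varphi$ is Lipschitz on $A^{-n}X$ with a constant independent
of $n$. Hence it extends to a Lipschitz map on $\RR^d$, and the relation
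$\varphi\circ A=M\circ\varphi$ extends by continuity.

The equality $\varphi(0)=M\varphi(0)$ and \eqref{22} give $\varphi(0)=0$. The
vectors $P\tilde x$, $x\in X$, span $W$.
\end{proof}

By Rademacher's theorem $\varphi$ is differentiable almost everywhere. Let
$\mathcal D$ be the set of all its derivatives. It is contained in the space of
linear maps $D:\RR^d\to W$, on which we consider the operator
\begin{equation*}
T(D):=MDA^{-1}.
\end{equation*}
By \eqref{22}, $T$ is a linear isometry for the operator norm. Differentiating
the relation $\varphi=M\circ\varphi\circ A^{-1}$ we see that
$T(\mathcal D)\subset\mathcal D$.

The following lemma turns the approximate linearity given by differentiability
into an exact relation.

\begin{lemma}\label{l25}\mbox{}
\begin{itemize}
\item[(i)] For each $D\in\mathcal D$ and $\rho>0$ there is a ball $B$ of radius
$\rho$ such that
\begin{equation*}
P(\tilde x-\tilde y)=D(x-y)\quad\text{for all}\quad x,y\in X\cap B.
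\end{equation*}
\item[(ii)] The set $\mathcal D$ is finite, and there is an integer $k\ge1$ such
that $M^kD=DA^k$ for all $D\in\mathcal D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $D=\varphi'(z)$ and $B_n:=B(A^nz,\rho)$. If $x\in B_n$, then
$\abs{A^{-n}x-z}\le\rho\eta^{-n}$, so that
\begin{equation*}
\varphi(A^{-n}x)=\varphi(z)+D(A^{-n}x-z)+o(\eta^{-n})
\end{equation*}
as $n\to\infty$, uniformly in $x\in B_n$. Applying $M^n$ and taking differences
we obtain
\begin{equation}\label{23}
\max_{x,y\in X\cap B_n}\norm{P(\tilde x-\tilde y)-T^n(D)(x-y)}\to0.
\end{equation}

The sequence $(T^n(D))$ is bounded, hence it has a convergent subsequence. Since
$\norm{T^{n'}(D)-T^n(D)}=\norm{T^{n'-n}(D)-D}$, there are integers $n_j\to\infty$
with $T^{n_j}(D)\to D$. Along this sequence we may therefore replace $T^n(D)$ by
$D$ in \eqref{23}.

Now $v=x-y$ belongs to the finite set $(X-X)\cap B(0,2\rho)$, which does not
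depend on $n$. Thus $\norm{P\tilde v-Dv}$ can take only finitely many values, and
the maximum, which tends to zero, vanishes for all large $j$. We take $B=B_{n_j}$
for such an index.
\medskip

(ii) If $B$ is a ball of radius $3R$, then for each hyperplane there is a ball of
radius $R$ in $B$ that avoids it. Hence $X\cap B$ does not lie in a hyperplane.
By (i), each $D\in\mathcal D$ is therefore determined by the equations
$Dv_i=P\tilde v_i$, where $v_1,\ldots,v_d$ is a suitable basis of $\RR^d$ taken
from the finite set $(X-X)\cap B(0,6R)$. Thus $\mathcal D$ is finite. Being
injective, $T$ permutes $\mathcal D$, and some power $T^k$ is the identity on
$\mathcal D$.
\end{proof}

Now we can exploit the irrationality of the angle.

\begin{lemma}\label{l26}
If $\abs{\mu}=\eta$ and $\mu$ has irrational angle, then $m(\mu)=m_M(\mu)$.
\end{lemma}

\begin{proof}
Take $k$ from Lemma \ref{l25}. The number $\omega:=\mu^k$ is not real. Let
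$E_\omega\subset\CC^d$ and $W_\omega\subset W\otimes\CC$ be the (possibly zero)
eigenspaces of $A^k$ and $M^k$ for $\omega$, and let
\begin{equation*}
q:\CC^d\to E_\omega
\quad\text{and}\quad
p:W\otimes\CC\to W_\omega
\end{equation*}
be the projections along the other eigenspaces. Since $\bar\omega\ne\omega$, we
have $q(e+\bar e)=e$ for all $e\in E_\omega$. Hence
\begin{equation}\label{24}
q(\RR^d)=E_\omega.
\end{equation}

Let $\mathcal S$ be the vector space of the maps $\RR^d\to W_\omega$ of the form
$x\mapsto S(qx)$, where $S:E_\omega\to W_\omega$ is \emph{complex} linear. If we
extend $D\in\mathcal D$ to $\CC^d$ by complex linearity, then $M^kD=DA^k$ implies
$pD=Dq$. Therefore the derivative of the Lipschitz map $f:=p\circ\varphi$ belongs
to $\mathcal S$ almost everywhere.

Let $f_\varepsilon$ be the convolution of $f$ with a smooth probability density
supported in $B(0,\varepsilon)$. Then $f_\varepsilon$ is smooth, and its
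derivative is bounded and belongs to $\mathcal S$ everywhere. In particular,
$f_\varepsilon$ is constant on the fibers of $q$ in $\RR^d$. By \eqref{24} we may
write $f_\varepsilon=h_\varepsilon\circ q$ with a smooth map
$h_\varepsilon:E_\omega\to W_\omega$ whose derivative is bounded and complex
linear at each point. Thus $h_\varepsilon$ is entire, and by Liouville's theorem
its derivative is constant. Hence $f_\varepsilon-f_\varepsilon(0)\in\mathcal S$.
Letting $\varepsilon\to0$ and using $f(0)=0$ we conclude that $f=S\circ q$ for
some complex linear map $S$.

The values of $\varphi$ span $W$, so those of $f$ span $W_\omega$ over $\CC$.
Hence $S$ is onto, and
\begin{equation*}
\sum_{\nu^k=\omega}m_M(\nu)=\dim W_\omega\le\dim E_\omega
=\sum_{\nu^k=\omega}m(\nu).
\end{equation*}
Since $m(\nu)\le m_M(\nu)$ for each $\nu$, the two sums agree term by term.
\end{proof}

\begin{proof}[Proof of the necessity part of Theorem \ref{t11}]
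Let $\lambda$ be an eigenvalue of $A$. By Lemma \ref{l23} all its conjugates are
eigenvalues of $M$, and condition (i) follows. Assume that $\lambda$ has
irrational angle, and let $\mu$ be a conjugate of modulus $\eta$. By Lemma
\ref{l22}, $\mu$ also has irrational angle. Lemmas \ref{l26} and \ref{l23} (iii)
now yield
\begin{equation*}
m(\mu)=m_M(\mu)=m_M(\lambda)=m(\lambda).\qedhere
\end{equation*}
\end{proof}

\section{Proof of Proposition \ref{p15}}\label{s3}

We keep the notation of Section \ref{s2}. Let $x_0,\ldots,x_d$ be the given
points; the vectors $v_i:=x_i-x_0$, $i=1,\ldots,d$, belong to $X-X$ and form a
basis of $\RR^d$. Applying Lemma \ref{l25} (i) with a sufficiently large $\rho$,
we get $Dv_i=P\tilde v_i$ for all $i$ and all $D\in\mathcal D$. Thus $\mathcal D$
has only one element, and the Lipschitz map $\varphi$ is linear. Since its values
span $W$, it follows that
\begin{equation*}
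\sum_{\abs{\mu}=\eta}m_M(\mu)=\dim W\le d=\sum_{\abs{\mu}=\eta}m(\mu).
\end{equation*}
By Lemma \ref{l23} (iii) we have $m(\mu)=m_M(\mu)$ whenever $\abs{\mu}=\eta$, and
this number is the same for conjugate values of $\mu$.\qed

\section{Proof of Theorem \ref{t11}: sufficiency}\label{s4}

We treat the rational and the irrational angles separately. For the first we need
a theorem of Lind \cite{Lin1984}:

\begin{lemma}\label{l41}
Every Perron number is the spectral radius of a primitive square matrix with
nonnegative integer entries.
\end{lemma}

\begin{lemma}\label{l42}
Let $\eta>1$ be such that $\eta^k$ is a Perron number for some $k\ge1$.
\begin{itemize}
\item[(i)] There is an unbounded set $Y=\set{0=y_0<y_1<\cdots}$ such that
$\eta Y\subset Y$ and $y_{n+1}-y_n$ takes only finitely many values.
\item[(ii)] The maps $x\mapsto\pm\eta x$ of $\RR$ are admissible.
\item[(iii)] The map $z\mapsto\eta\xi z$ of $\CC$ is admissible for every root of
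unity $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{l41} and the Perron--Frobenius theorem there are positive
numbers $\ell_1,\ldots,\ell_s$ such that each $\eta^k\ell_i$ is a linear
combination of them with nonnegative integer coefficients. Put
\begin{equation*}
\mathcal L:=\set{\eta^j\ell_i\ :\ 0\le j<k,\ 1\le i\le s}.
\end{equation*}
Then $\eta\ell$ is a finite sum of elements of $\mathcal L$ for every
$\ell\in\mathcal L$.

Let $a:=\ell_1/(\eta-1)$ and $I_n:=[\eta^na,\eta^{n+1}a]$. The length of $I_0$ is
$\ell_1$. Given a partition of $I_n$ into intervals with lengths in $\mathcal L$,
we multiply it by $\eta$ and subdivide each piece, so as to obtain such a
partition of $I_{n+1}$. The set $Y$ formed by $0$ and by the endpoints of all
these intervals has the required properties.
\medskip

(ii) The set $Y\cup(-Y)$ has only finitely many gap lengths, so it is a Delone
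set of finite type. Both maps send it into itself.
\medskip

(iii) Choose $n\ge3$ with $\xi^n=1$ and put $\zeta:=e^{2\pi i/n}$. The rays
through the powers of $\zeta$ cut the plane into $n$ sectors of angle $<\pi$.
Hence each $z\in\CC$ has a unique representation
\begin{equation*}
z=\sum_{j\in\ZZ/n\ZZ}t_j(z)\zeta^j
\end{equation*}
with nonnegative coefficients that vanish outside some pair of consecutive
indices. The functions $t_j$ are continuous, and linear on each sector, so they
are Lipschitz. Set
\begin{equation*}
X:=\set{z\in\CC\ :\ t_j(z)\in Y\text{ for all }j}.
\end{equation*}
Multiplication by $\eta\xi$ permutes the coefficients cyclically and multiplies
them by $\eta$, so $\eta\xi X\subset X$. Replacing each $t_j(z)$ by the largest
element of $Y$ not exceeding it, we find a point of $X$ within a bounded distance
of any given $z$. Finally, if $z,z'\in X$ and $\abs{z-z'}$ is bounded, then the
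numbers $t_j(z)-t_j(z')$ are bounded elements of $Y-Y$. There are only finitely
many such elements, so $X$ is of finite type.
\end{proof}

For the irrational angles we bend an invariant subspace into a Lipschitz graph
that passes through many lattice points. In the plane the next lemma also follows
from Kenyon's theorem \cite{Ken1996}; since we need no tiles, a direct
construction is available in all dimensions.

\begin{lemma}\label{l43}
Let $M$ be an $N\times N$ integer matrix and let $\RR^N=E\oplus F$ be an
$M$-invariant decomposition. Assume that $A:=M|_E$ is a similarity of ratio
$\eta>1$ for some Euclidean norm on $E$, and that the eigenvalues of $M|_F$ have
modulus $<\eta$. Then $A$ is admissible.
\end{lemma}

\begin{proof}
It suffices to construct a set $X\subset E$ and a Lipschitz map $g:E\to F$ such
that $X$ meets every ball of some fixed radius, $AX\subset X$, and
\begin{equation}\label{41}
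x+g(x)\in\ZZ^N\quad\text{for all}\quad x\in X.
\end{equation}
Indeed, the bounded elements of $X-X$ are then projections of bounded vectors of
$\ZZ^N$, so that they are finite in number.
\medskip

\emph{Step 1: choice of the constants.} Fix a norm on $F$ and $0<\kappa<1$ such
that $\abs{Mu}\le\kappa\eta\abs{u}$ for all $u\in F$. Choose $c>0$ such that
every point of $\RR^N$ differs from a point of $\ZZ^N$ by a vector whose
components in $E$ and $F$ have norm $\le c$. Then choose $r$ and $H$ satisfying
\begin{equation}\label{42}
2c\le(1-\kappa)r
\quad\text{and}\quad
(\eta-1)(H-c)>2r\eta+2c.
\end{equation}
Take an arbitrary lattice in $E$, and arrange its points outside $B(0,H)$ into a
sequence $y_1,y_2,\ldots$ with $\abs{y_1}\le\abs{y_2}\le\cdots$.
\medskip

\emph{Step 2: the construction.} We go through the indices $i=1,2,\ldots$ and we
accept some of them. For each accepted index we will define $x_i\in E$ and
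$u_i\in F$ with
\begin{equation}\label{43}
\abs{x_i-y_i}\le c\quad\text{and}\quad\abs{u_i}\le2c,
\end{equation}
and we put
\begin{equation*}
b_i(x):=\max\set{0,1-\frac{\abs{x-x_i}}{r}}u_i,\quad x\in E.
\end{equation*}
From now on the letter $l$ runs over accepted indices only.

We accept $i$ if
\begin{equation}\label{44}
\abs{y_i-A^nx_l}>2r+c\quad\text{for all}\quad l<i\quad\text{and}\quad n\ge0.
\end{equation}
By \eqref{43} and \eqref{44}, applied to the earlier indices, the functions $b_l$
with $l<i$ have disjoint supports. Hence their sum has Lipschitz constant at most
$2c/r$. The series
\begin{equation*}
g_i(x):=\sum_{n=0}^\infty\sum_{l<i}M^nb_l(A^{-n}x)
\end{equation*}
is locally finite, because its general term is supported in
$B(A^nx_l,r\eta^n)$ and $\abs{x_l}\ge H-c>2r$. By \eqref{42} the Lipschitz
constant of $g_i$ is at most
\begin{equation}\label{45}
\sum_{n=0}^\infty\kappa^n\frac{2c}{r}\le1.
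\end{equation}
If $i$ is accepted, then we choose $x_i\in E$ and $f_i\in F$ such that
\begin{equation*}
x_i+f_i\in\ZZ^N,\quad\abs{x_i-y_i}\le c
\quad\text{and}\quad\abs{f_i-g_i(y_i)}\le c,
\end{equation*}
and we set $u_i:=f_i-g_i(x_i)$. By \eqref{45} we have $\abs{u_i}\le2c$, so that
\eqref{43} holds and the construction may be continued.

Finally we define
\begin{equation*}
X:=\set{A^nx_l\ :\ n\ge0,\ l\text{ accepted}}
\quad\text{and}\quad
g(x):=\sum_{n=0}^\infty\sum_lM^nb_l(A^{-n}x).
\end{equation*}
Clearly $AX\subset X$. Each $y_i$, accepted or not, is within distance $2r+c$ of
$X$, so $X$ meets every ball of some fixed radius. The series defining $g$ is
locally finite because $\abs{y_i}\to\infty$, and its Lipschitz constant is again
bounded by \eqref{45}.
\medskip

\emph{Step 3: verification of \eqref{41}.} Let $i\le l$ be accepted indices and
$n\ge1$. Since $\abs{x_i}\le\abs{x_l}+2c$, using \eqref{42} we have
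\begin{equation}\label{46}
\begin{split}
\abs{A^nx_l-x_i}-2r\eta^n
&\ge\eta^n(\abs{x_l}-2r)-\abs{x_l}-2c\\
&\ge(\eta-1)\abs{x_l}-2r\eta-2c>0.
\end{split}
\end{equation}
Combining this with \eqref{43} and \eqref{44} we see that
\begin{equation}\label{47}
\abs{A^nx_l-x_i}>2r\quad\text{for all accepted $i,l$ and $n\ge0$ with }
(n,l)\ne(0,i).
\end{equation}

It follows from \eqref{46} and \eqref{47} that all terms of $g$ with $l\ge i$
vanish at $x_i$, except possibly $b_i$. Therefore
\begin{equation*}
g(x_i)=g_i(x_i)+u_i=f_i.
\end{equation*}
Furthermore, the definition of $g$ gives the identity
\begin{equation*}
g(Ax)=Mg(x)+\sum_lb_l(Ax).
\end{equation*}
If $x\in X$, then the last sum vanishes by \eqref{47}. Hence
\begin{equation*}
A^nx_i+g(A^nx_i)=M^n(x_i+f_i)\in\ZZ^N
\end{equation*}
for all accepted $i$ and all $n\ge0$. This is \eqref{41}.
\end{proof}

\begin{proof}[Proof of the sufficiency part of Theorem \ref{t11}]
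Invertible linear images and Cartesian products of Delone sets of finite type are
again such sets. It is therefore enough to show that $A$ is linearly conjugate to
a direct sum of admissible maps.

The part of $A$ belonging to the eigenvalues of rational angle is a direct sum of
maps $x\mapsto\pm\eta x$ of $\RR$ and $z\mapsto\eta\xi z$ of $\CC$, where $\xi$
is a root of unity. If this part is present, then some power of $\eta$ is a
Perron number by condition (i) and Lemma \ref{l22}. Hence all these summands are
admissible by Lemma \ref{l42}.

Now let $\lambda$ be an eigenvalue of irrational angle, and let $\Sigma$ be the
set of its conjugates of modulus $\eta$. By Lemma \ref{l22} and condition (ii),
the elements of $\Sigma$ have irrational angle, and they are eigenvalues of $A$
of the same multiplicity $m(\lambda)$. Let $M$ be the companion matrix of the
minimal polynomial of $\lambda$. Let $E$ and $F$ be its real invariant subspaces
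belonging to $\Sigma$ and to the remaining conjugates, respectively. The
eigenvalues of $M|_E$ are simple and have modulus $\eta$, so $M|_E$ is a
similarity for a suitable Euclidean norm. Those of $M|_F$ have modulus $<\eta$ by
condition (i). Thus $M|_E$ is admissible by Lemma \ref{l43}.

The part of $A$ belonging to $\Sigma$ is linearly conjugate to the direct sum of
$m(\lambda)$ copies of $M|_E$, because these two real maps are diagonalizable
over $\CC$ and have the same characteristic polynomial. Since the sets $\Sigma$
partition the eigenvalues of irrational angle, the proof is complete.
\end{proof}

\section{Open problems}\label{s5}

We end with two questions that our method does not answer.

\begin{enumerate}
\item Which expanding linear maps, not necessarily similarities, send some Delone
set of finite type into itself? When the eigenvalues have different moduli, the
argument of Lemma \ref{l24} gives only a H\"older map. For example, the map
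$(x,y)\mapsto(\theta x,(3-\sqrt2)y)$ sends a lattice into itself if
$\theta=3+\sqrt2$. Does it send a Delone set of finite type into itself for any
other $\theta>1$?

\item The expanding similarities that map a given Delone set of finite type into
itself form a semigroup, and Theorem \ref{t11} describes the possible elements.
Which semigroups arise in this way?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Boy1994} D. W. Boyd, \emph{Irreducible polynomials with many roots of
maximal modulus}, Acta Arith. 68 (1994), 85--88.

\bibitem{Ken1996} R. Kenyon, \emph{The construction of self-similar tilings},
Geom. Funct. Anal. 6 (1996), 471--488.

\bibitem{KenSol2010} R. Kenyon, B. Solomyak, \emph{On the characterization of
expansion maps for self-affine tilings}, Discrete Comput. Geom. 43 (2010),
577--593.

\bibitem{Kwa2016} J. Kwapisz, \emph{Inflations of self-affine tilings are
integral algebraic Perron}, Invent. Math. 205 (2016), 173--220.

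\bibitem{Lag1999} J. C. Lagarias, \emph{Geometric models for quasicrystals I.
Delone sets of finite type}, Discrete Comput. Geom. 21 (1999), 161--191.

\bibitem{LagWan2003} J. C. Lagarias, Y. Wang, \emph{Substitution Delone sets},
Discrete Comput. Geom. 29 (2003), 175--209.

\bibitem{Lin1984} D. A. Lind, \emph{The entropies of topological Markov shifts
and a related class of algebraic integers}, Ergodic Theory Dynam. Systems 4
(1984), 283--300.

\bibitem{Mey1995} Y. Meyer, \emph{Quasicrystals, Diophantine approximation and
algebraic numbers}, in: Beyond Quasicrystals (Les Houches, 1994), Springer,
Berlin, 1995, 3--16.

\bibitem{Sol2018} B. Solomyak, \emph{Delone sets and dynamical systems},
arXiv:1802.02370.

\bibitem{Thu1989} W. P. Thurston, \emph{Groups, tilings and finite state
automata}, AMS Colloquium Lectures, 1989.

\end{thebibliography}

\end{document}
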